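\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Spectral optimization for surfaces with a reflection symmetry: the area and the necks of minimal doublings of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the first Laplace eigenvalue on a closed surface of genus $k-1$, maximized over the metrics of a fixed area which admit a reflection with $k$ ovals. The maximizers are embedded minimal surfaces in $S^3$ resembling two copies of the equator joined by $k$ necks. We find the sharp large-genus asymptotics of their area, $8\pi-(c+o(1))\e^{-k/2}$ with an explicit $c$. We also prove that the necks minimize the logarithmic energy of Thomson's problem up to an additive constant independent of $k$.
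\end{abstract}

\section{Introduction}\label{s:intro}

The search for metrics which maximize the first eigenvalue of a closed surface goes back to Hersch \cite{He70}, and since Nadirashvili's work \cite{Na96} it has been known to lead to minimal surfaces in spheres. Karpukhin, Kusner, McGrath and Stern \cite{KKMS} turned this connection into a source of \emph{embedded} minimal surfaces in $S^3$ by imposing symmetries. In the basic case one requires just one reflection, which cuts the surface into two spheres with $k$ holes. The maximizer is then a doubling of the equatorial two-sphere, and its area $A_k$ is less than $8\pi$.

The large-genus behavior of such surfaces was taken up in \cite{KMS}, where the gap $8\pi-A_k$ is estimated by quantities of exponential type. As far as we are aware, neither the exponent nor the prefactor has been found, and the positions of the necks have not been described. Related work suggests an electrostatic answer. In the gluing constructions of Kapouleas and McGrath \cite{Ka17,KM23} the necks act as logarithmic point sources, and Chu and Stern \cite{CS25} obtained doublings in generic three-manifolds from minimizers of a Coulomb-type energy. These works construct particular surfaces, while here one has to bound all competitors. For the Steklov problem, where the gap is of order $k^{-1}\ln k$, Karpukhin and Stern asked for the sharp rate and for a link to Thomson's problem \cite[Open Questions 2 and 5]{KS21}; see \cite{CO26} for a formal evaluation. We answer the counterparts of both questions for closed minimal surfaces in $S^3$.

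The strategy comes from the paper of Exner and Kondej \cite{EK19} on singular interactions supported by a star. They use the Birman--Schwinger principle, positivity of the ground state and a trial vector with equal components to turn a spectral optimization into the minimization of a pair energy on the sphere, which they solve by universal optimality \cite{CK07}. In our problem the holes are exponentially small, so for odd functions they act as two-dimensional point interactions \cite[Chap.~I.5]{AGHH}, and the same reduction applies. Two things have to be added. First, the price of a hole is set by the even functions, and we need it with the exact constant. Second, equal components serve for one of the two bounds only; for the other we must show that unequal charges gain almost nothing.

We proceed as follows. Sec.~\ref{s:prelim} reformulates the problem on the round sphere, and Sec.~\ref{s:charges} deals with unequal charges. In Sec.~\ref{s:existence} we construct metrics of a large area, and in Sec.~\ref{s:nonexistence} we show that no metric does essentially better. The main results are collected in Sec.~\ref{s:optim}. We express $8\pi-A_k$ through the minimal logarithmic energy of $k$ points, with relative error $\Oo(k^{-1})$. Combined with the recently established optimality of the triangular lattice this gives
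$$
A_k=8\pi-\Big(\frac{128\,\pi^4}{3\,\Gamma(1/3)^6}+o(1)\Big)\,\e^{-k/2}\,.
$$
We also show that the necks have minimal logarithmic energy up to $\Oo(1)$.

\section{Preliminaries}\label{s:prelim}

Let $M_k$ be the closed surface of genus $k-1$ obtained by gluing two copies of a sphere with $k\ge2$ holes along their boundaries, and let $\iota$ be the involution exchanging the copies. We study
$$
A_k:=\sup\{\mathrm{Area}(M_k,g):\ \iota^*g=g,\ \lambda_1(g)\ge2\}\,,
$$
so that $2A_k$ is the supremum of $\lambda_1\cdot\mathrm{Area}$ over the invariant metrics. By \cite{KKMS} it is attained by an embedded minimal surface in $S^3$ with $\lambda_1=2$, on which $\iota$ acts as the reflection in an equator. This fact gives our results their geometric meaning, but the proofs do not use it.

Throughout, $k$ is large and $C,c$ are positive constants independent of $k$. Unless indicated otherwise, integrals and the $L^2$ norm $\|\cdot\|$ refer to the unit sphere $S^2\subset\R^3$ with its area measure $\dd A$. The cap $B(y,r)=\{x\in S^2:|x-y|<r\}$ has area $\pi r^2$. We write $x$ also for the identity map, so that $|\nabla x|^2=2$ and $-\Delta x=2x$, and we put $Q[u]:=\|\nabla u\|^2-2\|u\|^2$.

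By Koebe's theorem, a half of $(M_k,g)$ is conformal to $\Omega=S^2\setminus\overline\B$, where $\B$ is a union of $k$ caps $B_i=B(x_i,r_i)$ with disjoint closures. Let $\mu$ be the image of the area measure of that half. Splitting functions into even and odd parts, we see that $\lambda_1(g)\ge2$ is equivalent to the two conditions
\begin{align}
\int_\Omega|\nabla u|^2&\ge2\int u^2\,\dd\mu-\frac{2}{\mu(\Omega)}\Big(\int u\,\dd\mu\Big)^2\,,&&u\in H^1(\Omega)\,,\label{N}\\
\int_\Omega|\nabla u|^2&\ge2\int u^2\,\dd\mu\,,&&u\in H^1_0(\Omega)\,.\label{D}
\end{align}
By the min-max principle, \eqref{N} holds as soon as $\int_\Omega|\nabla u|^2\ge2\int u^2\dd\mu$ on some subspace of codimension one. A pair $(\Omega,\mu)$ satisfying \eqref{N} and \eqref{D}, with a smooth nonnegative density on $\overline\Omega$, will be called \emph{admissible}. We associate with it the numbers
$$
\delta:=8\pi-2\mu(\Omega)\,,\qquad h:=|\B|=\pi\sum_i r_i^2\,.
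$$
Conversely, an admissible density which vanishes near $\partial\Omega$ extends smoothly to the double of $\Omega$. Adding a small multiple of an invariant conformal metric changes the area and the eigenvalue arbitrarily little, so such a pair yields $A_k\ge8\pi-\delta$.

Next we introduce the kernel
$$
G(x,y):=-\ln|x-y|-v\,,\qquad v:=\tfrac12-\ln2\,.
$$
It has zero mean and satisfies $G\ge-\frac12$ and $-\Delta G(\cdot,y)=2\pi\delta_y-\frac12$. We write $G\nu$ for the potential of a measure $\nu$. The form $\langle\nu,\nu'\rangle:=\int G\nu\,\dd\nu'$ is nonnegative, since $2\pi\langle\nu,\nu\rangle=\|\nabla G\nu\|^2$. Let $\sigma$ be the uniform probability measure on $B(y,\varrho)$ or on its boundary, $\varrho\le1$. Solving the radial equation one finds a constant $c_\sigma=\Oo(\varrho^2)$ such that
\begin{equation}\label{mean}
G\sigma\le G(\cdot,y)+c_\sigma\,,\quad\text{with equality outside }B(y,\varrho)\,.
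\end{equation}
Moreover, $G\sigma\le\ln\frac1\varrho+C$ everywhere, while in the cap $G\sigma=\ln\frac1\varrho+\Oo(1)$ and $|\nabla G\sigma|\le C/\varrho$.

By \emph{weights} we mean numbers $a_i\ge0$ with $\sum_{i=1}^k a_i=k$. For a configuration $X=(x_1,\dots,x_k)$ we set $G_{ij}:=G(x_i,x_j)$ and
$$
E(X,a):=\sum_{i\ne j}a_ia_jG_{ij}\,,\qquad V(a):=\sum_i(a_i-1)^2=\sum_ia_i^2-k\,.
$$
The logarithmic energy is $\E(X):=-\sum_{i\ne j}\ln|x_i-x_j|$. Its minimum is denoted by $\E_k$, and the minimizers are called Fekete points. They also minimize $E(X,1)$, with the value $e_k:=\E_k-vk(k-1)$. If $\sigma_i$ is the uniform probability measure on $B(x_i,k^{-1/2})$ and $\hat\nu=\sum a_i\sigma_i$, then \eqref{mean} gives
\begin{equation}\label{smear}
0\le\langle\hat\nu,\hat\nu\rangle\le E(X,a)+C\,(k+V(a))\ln k\,.
\end{equation}
Hence $e_k\ge-Ck\ln k$, and averaging over random points shows that $e_k\le0$. The typical radius of the holes will turn out to be $r_*$, defined by
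\begin{equation}\label{rstar}
k\ln\frac1{r_*}-vk+e_k=\frac{k^2}4\,;
\end{equation}
in particular, $r_*=\exp(-\frac k4+\Oo(\ln k))$.

We close the section with three inequalities for an annulus. Given a small cap $B$, let $B^*$ be the concentric cap for which the pair $B\subset B^*$ is conformal to $\{|z|<k^{-1}\}\subset\{|z|<1\}$.

\begin{lemma}\label{l:annulus}
Let $u\in H^1(B^*\setminus\overline B)$. Let $\tilde u$ be harmonic in $B^*$ and equal to $u$ on $\partial B^*$, and let $\hat u$ be harmonic in $B$ and equal to $u$ on $\partial B$. Then
\begin{gather*}
\int_{B^*\setminus B}|\nabla u|^2\ge\int_{B^*}|\nabla\tilde u|^2-2\int_B|\nabla\tilde u|^2\,,\qquad
\int_B|\nabla\tilde u|^2\le k^{-2}\int_{B^*}|\nabla\tilde u|^2\,,\\
\int_B|\nabla\hat u|^2\le\frac32\int_{B^*\setminus B}|\nabla u|^2\,.
\end{gather*}
\end{lemma}
\begin{proof}
We pass to the plane and separate the Fourier modes. Suppose a mode of order $n\ge1$ is prescribed on one boundary circle, the other being left free. Its energy in the annulus is at least $(1-k^{-2n})/(1+k^{-2n})$ times the energy of its harmonic extension to the disc bounded by that circle. Furthermore, a mode harmonic in $B^*$ has the fraction $k^{-2n}$ of its energy in $B$. The three claims follow by summation.
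\end{proof}

\section{Unequal charges}\label{s:charges}

The Birman--Schwinger reduction will produce a weighted energy together with a penalty for unequal weights. The following result says that the weights can be disregarded.

\begin{theorem}\label{th:weights}
For all configurations $X$ and all weights $a$,
$$
\mathcal F(X,a):=E(X,a)+\frac k{12}\,V(a)\ge e_k-C\,.
$$
\end{theorem}

The proof rests on two lemmata about the potentials
$$
U:=\sum_ja_jG(\cdot,x_j)\,,\qquad U^{(i)}:=\sum_{j\ne i}a_jG(\cdot,x_j)\,,\qquad U_i:=U^{(i)}(x_i)\,.
$$
The first adapts the classical separation argument for Fekete points, cf.~\cite{Dr02}. The second uses inner variations, a tool familiar from the theory of Coulomb gases \cite{LS18}.

\begin{lemma}\label{l:separation}
Suppose that $|a_i-1|\le1/\ln k$ and $U_i\le\min U^{(i)}+K$ for all $i$. Then, with constants depending on $K$,
$$
|x_i-x_j|\ge ck^{-1/2}\quad(i\ne j)\,,\qquad\sum_{j\ne i}|G_{ij}|\le Ck\,.
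$$
\end{lemma}
\begin{proof}
We average $U^{(i)}$ over $B(x_i,k^{-1/2})$. For the term with index $j$ we use $G\sigma_i\le\frac12\ln k+C$, and for the others \eqref{mean}. This gives
$$
U_i-K\le U_i+C+a_j\big(\tfrac12\ln k+C-G_{ij}\big)\,,
$$
which is the first claim. Since $U^{(i)}$ has zero mean, $U_i\le K$. Using $|G|\le G+1$ and $a_j\ge\frac12$ we get $\sum_{j\ne i}|G_{ij}|\le2(U_i+k)\le Ck$.
\end{proof}

\begin{lemma}\label{l:potential}
If the assumptions of Lemma~\ref{l:separation} hold with $K=0$, then
$$
\|U\|\le C\,,\qquad\sum_i\big(U_i+\tfrac12\ln k\big)^2\le Ck\,.
$$
\end{lemma}
\begin{proof}
Choose $\varrho=ck^{-1/2}$ so that the caps $B(x_i,4\varrho)$ are disjoint. Let now $\sigma_i$ be the uniform probability measure on $D_i:=B(x_i,\varrho)$ and put $\hat U:=\sum a_jG\sigma_j$. This function belongs to $W^{2,p}$ for all $p<\infty$, has zero mean, and satisfies
\begin{equation}\label{poisson}
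-\Delta\hat U=2\pi\sum_ia_i\sigma_i-\frac k2\,.
\end{equation}
On $B(x_i,4\varrho)$ the function $U^{(i)}-U_i$ is nonnegative, vanishes at the center, and has a constant Laplacian of size $\Oo(k)$. By Harnack's inequality and interior estimates it is $\Oo(1)$ on $\overline{D_i}$, and its gradient there is $\Oo(\sqrt k)$. By \eqref{mean}, $\hat U$ differs on $D_i$ from $U^{(i)}+a_iG\sigma_i$ by a bounded constant. Consequently,
\begin{equation}\label{oncaps}
\hat U=U_i+\tfrac12\ln k+\Oo(1)\,,\qquad|\nabla\hat U|\le C\sqrt k\qquad\text{on }\overline{D_i}\,.
\end{equation}

Consider the angular momentum operator $\Lc:=x\times\nabla$. It commutes with $\Delta$ and satisfies $\Lc f\cdot\Lc f'=\nabla f\cdot\nabla f'$. By \eqref{poisson}, $\Lc\hat U$ is harmonic outside the caps, so the maximum principle extends the gradient bound in \eqref{oncaps} to the whole sphere. Furthermore,
\begin{equation}\label{torque}
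\int\Lc\hat U\,\dd\sigma_i=0\,.
\end{equation}
Indeed, $\Lc U^{(i)}$ is harmonic in $D_i$ and vanishes at the minimum point $x_i$, while $\Lc G\sigma_i$ has zero average by axial symmetry.

Let $\phi$ be the solution of $-\Delta\phi=\hat U$ with zero mean. Multiplying \eqref{poisson} by $\nabla\phi\cdot\nabla\hat U$ and integrating by parts we obtain
$$
\int\Big(\nabla^2\phi(\nabla\hat U,\nabla\hat U)-\tfrac12\Delta\phi\,|\nabla\hat U|^2\Big)
=2\pi\sum_ia_i\int\Lc\phi\cdot\Lc\hat U\,\dd\sigma_i-\frac k2\|\hat U\|^2\,.
$$
The left-hand side is $\Oo(k\|\phi\|_{H^2})$. In the $i$-th term of the sum we may subtract from $\Lc\phi$ its mean over $D_i$, thanks to \eqref{torque}. Poincar\'e's inequality then bounds this term by
$$
C\sqrt k\,\varrho^{-1}\int_{D_i}|\nabla\Lc\phi|\le Ck\int_{D_i}|\nabla\Lc\phi|\,.
$$
Hence $\|\hat U\|^2\le C\|\phi\|_{H^2}\le C\|\hat U\|$, that is, $\|\hat U\|\le C$. The second claim now follows from \eqref{oncaps} and $|D_i|\ge c/k$. The first follows because $U-\hat U$ is bounded outside the caps and is $\Oo\big(1+\ln(\varrho/|x-x_i|)\big)$ in $D_i$.
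\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:weights}:} With the convention $0\cdot\infty=0$, the functional $\mathcal F$ is lower semicontinuous on a compact set. Let $(X,a)$ be a minimizer, so that $\mathcal F(X,a)\le e_k\le0$. Each point of positive weight minimizes its potential $U^{(i)}$, and the points of zero weight can be moved so that they do the same. Thus $U_i\le0$ for all $i$. Transferring a little weight from $j$ to $i$ we find
\begin{equation}\label{kkt}
\frac k{12}(a_j-a_i)\le U_i-U_j\qquad\text{whenever }a_j>0\,.
\end{equation}
From \eqref{smear} and $\mathcal F\le0$ we get $V(a)\le C\ln k$ and $\langle\hat\nu,\hat\nu\rangle\le Ck\ln k$. With the measures $\sigma_j$ used there, \eqref{mean} and the Schwarz inequality give
$$
U_j+C+Ca_j\ln k\ge\langle\sigma_j,\hat\nu\rangle\ge-C\sqrt k\,\ln k\,.
$$
Hence $U_j\ge-C\sqrt k\ln k$, and \eqref{kkt} implies $|a_i-1|\le Ck^{-1/2}\ln k$.

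In particular, all the weights are positive and both lemmata apply. Put $b:=a-1$. By \eqref{kkt}, $\frac k{12}b_i=\bar U-U_i$, where $\bar U$ is the mean of the $U_i$. Lemma~\ref{l:potential} then yields $V(a)\le C/k$, and Lemma~\ref{l:separation} yields $|E(X,b)|\le Ck\,V(a)\le C$. Therefore
$$
e_k\le E(X,1)=E(X,a)-2\sum_ib_iU_i+E(X,b)\le E(X,a)+\frac k6V(a)+C\le\mathcal F(X,a)+C\,.
$$
\hfill$\Box$

\section{Existence of metrics of a large area}\label{s:existence}

\begin{theorem}\label{th:lower}
$8\pi-A_k\le4\pi kr_*^2\,(1+Ck^{-1})$.
\end{theorem}

We center the holes at Fekete points $x_i$ and give all of them the radius $r:=r_*\e^{K/k}$, with a constant $K$ to be chosen below. The lemmata of Sec.~\ref{s:charges} apply with $a=1$. We also recall from \cite{BBP94} that
\begin{equation}\label{center}
\sum_ix_i=0\,.
\end{equation}
Indeed, the equation $\nabla U^{(i)}(x_i)=0$ reads $\sum_{j\ne i}(x_j-x_i)|x_j-x_i|^{-2}+\frac{k-1}2x_i=0$, and it suffices to sum over $i$.

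The two spectral conditions are treated separately. For the Dirichlet one we follow \cite{EK19}: we use positivity and put the same charge on each hole.

\begin{lemma}\label{l:dirichlet}
If $K$ is large enough, then $Q[u]\ge ck^{-2}\|u\|_{H^1}^2$ for all $u\in H_0^1(\Omega)$, extended by zero to $S^2$.
\end{lemma}
\begin{proof}
Let $\tau_i$ be the uniform probability measure on $\partial B_i$ and put $w:=-\frac2k\sum G\tau_i$. Then $-\Delta w=1-\frac{4\pi}k\sum\tau_i$. By \eqref{center}, $w$ is orthogonal to the constants and to the linear functions. The circle $\partial B_i$ has Euclidean radius $r(1+\Oo(r^2))$, so \eqref{mean} and \eqref{rstar} give
$$
\|\nabla w\|^2=\frac{8\pi}{k^2}\Big(k\ln\frac1r-vk+e_k+\Oo(k^2r^2)\Big)=2\pi-\frac{8\pi K}{k^2}+\Oo(r^2)\,.
$$
The function $\sum G\tau_i$ is obtained from $U$ by averaging over circles, which is a contraction in $L^2$. Thus $\|w\|\le C/k$ by Lemma~\ref{l:potential}, with $C$ independent of $K$. We fix $K$ so that
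$$
\|\nabla w\|^2+3\|w\|^2\le2\pi(1-k^{-2})\,.
$$

Replacing $u$ by $|u|$ we may suppose that $u\ge0$. Let $\psi$ be the part of $u$ spanned by the spherical harmonics of degree at least two. Since $u$ vanishes on the circles, $\int u=\int\nabla\psi\cdot\nabla w$. We have $\lambda^2/(\lambda-2)\le\lambda+3$ for $\lambda\ge6$, so the Schwarz inequality applied to the harmonic expansions gives
$$
\Big(\int u\Big)^2\le Q[\psi]\,\big(\|\nabla w\|^2+3\|w\|^2\big)\le2\pi(1-k^{-2})\,Q[\psi]\,.
$$
Therefore $Q[u]=Q[\psi]-\frac1{2\pi}(\int u)^2\ge k^{-2}Q[\psi]$. Finally, positivity implies $|\int xu|\le\int u$, and hence $\|u\|_{H^1}^2\le CQ[\psi]$.
\end{proof}

We now choose the measure. Let $R\le2kr$ be the radius of the caps $B_i^*$ of Lemma~\ref{l:annulus}. The caps $B(x_i,3R)$ are disjoint by Lemma~\ref{l:separation}, and their union $\B'$ has area at most $Ck^2h$. We take a smooth $\rho$ with values in $[0,2]$ which vanishes on each $B_i^*$, equals one outside $\B'$, and has mean one on each $B(x_i,3R)$. Next, let $\xi$ be the quadratic form in $x$ determined by
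\begin{equation}\label{xi}
\int\xi\,(e\cdot x)^2=\int_\B|\nabla(e\cdot x)|^2+\frac{4h}k\,|e|^2\qquad\text{for all }e\in\R^3\,.
\end{equation}
It exists because the map $\xi\mapsto\int\xi\,x\otimes x$ is an injective, hence bijective, map from quadratic forms to symmetric matrices. We have $\|\xi\|_{C^1}\le Ch$, and taking the trace in \eqref{xi} gives $\int\xi=2h(1+6/k)$. We put
$$
\dd\mu:=\rho\,(1-\xi)\,\dd A\,.
$$

\begin{lemma}\label{l:neumann}
This pair $(\Omega,\mu)$ satisfies \eqref{N}.
\end{lemma}
\begin{proof}
Given $u\in H^1(\Omega)$, let $\tilde u\in H^1(S^2)$ be obtained by harmonic replacement in all the $B_i^*$. We work on the codimension-one subspace where $\int\tilde u=0$. We write $\tilde u=\phi+\psi$, where $\phi=e\cdot x$ and $\psi$ contains only harmonics of degree at least two. By Lemma~\ref{l:annulus},
$$
\int_\Omega|\nabla u|^2\ge\|\nabla\tilde u\|^2-2\int_\B|\nabla\tilde u|^2\,.
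$$
In $B_i^*$ we have $\tilde u=\tilde\phi+\tilde\psi$, where $|\nabla\tilde\phi-\nabla\phi|\le CR|e|$ and $\tilde\psi$ has no more energy than $\psi$. Using Lemma~\ref{l:annulus} again we get
$$
\|\nabla\tilde u\|_{L^2(\B)}\le\|\nabla\phi\|_{L^2(\B)}+CR\sqrt h\,|e|+k^{-1}\|\nabla\psi\|\,.
$$
Since $|\nabla\phi|\le|e|$, it follows that
$$
\int_\B|\nabla\tilde u|^2\le\int_\B|\nabla\phi|^2+\frac{3h}k|e|^2+\frac Ck\|\nabla\psi\|^2\,.
$$
Poincar\'e's inequality gives $|\int(\rho-1)\eta|\le CR\int_{\B'}|\nabla\eta|$. We apply it to $\eta=(1-\xi)\tilde u^2$ and note that $u=\tilde u$ on the support of $\mu$. This yields
$$
\int u^2\dd\mu\le\|\tilde u\|^2-\int\xi\phi^2+Ch|e|\,\|\nabla\psi\|+CRk^2h|e|^2+C(h+R)\|\nabla\psi\|^2\,.
$$
We combine these estimates with \eqref{xi} and with $Q[\tilde u]=Q[\psi]\ge\frac23\|\nabla\psi\|^2$. As $h$ and $R$ are exponentially small, we arrive at
$$
\int_\Omega|\nabla u|^2-2\int u^2\dd\mu\ge\frac12\|\nabla\psi\|^2+\frac hk|e|^2-Ch|e|\,\|\nabla\psi\|\ge0\,.\qedhere
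$$
\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:lower}:} The density of $\mu$ differs from one by $\Oo(k\sqrt h)$ in $L^2$. Hence $\int u^2\dd\mu\le\|u\|^2+Ck\sqrt h\,\|u\|_{H^1}^2$, and \eqref{D} follows from Lemma~\ref{l:dirichlet}. Together with Lemma~\ref{l:neumann} this shows that the pair is admissible, and its density vanishes near $\partial\Omega$. Finally,
$$
\delta=2\int\xi+\Oo(k^2h^2)=4h\,(1+\Oo(k^{-1}))\,,\qquad h=\pi kr_*^2\,\e^{2K/k}\,.
$$
\hfill$\Box$

\section{Non-existence of metrics of a larger area}\label{s:nonexistence}

\begin{theorem}\label{th:upper}
Every admissible pair satisfies $\delta\ge4\pi kr_*^2\,(1-Ck^{-1})$.
\end{theorem}

Admissibility and $\delta$ are invariant under M\"obius transformations. By Hersch's lemma \cite{He70} we may therefore assume from now on that
\begin{equation}\label{balance}
\int x\,\dd\mu=0\,.
\end{equation}
We first extract two consequences of the Neumann condition. The first is the stability estimate of \cite{KNPS}. The second improves the bound $\delta\ge2h$, obtained by testing with $x$ alone (cf.~\cite{KS21}), to one with the sharp constant. Its trial function is a spherical analogue of the Cauchy transform of $\B$, which is used in a similar way in the Hashin--Shtrikman bounds.

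\begin{lemma}\label{l:hersch}
If \eqref{N} and \eqref{balance} hold, then
\begin{equation}\label{stab}
\Big|\int\varphi\,\dd\mu-\int\varphi\Big|\le\sqrt\delta\,\|\varphi\|_{H^1}\quad\text{for all }\varphi\in H^1(S^2)\,,
\end{equation}
and
\begin{equation}\label{price}
\delta\ge\frac{4h}{1+h/\pi}\,.
\end{equation}
\end{lemma}
\begin{proof}
For $\Phi\in H^1(S^2;\R^3)$ we apply \eqref{N} to the components of $x+\Phi$. By \eqref{balance} and the inequality $|\int\Phi\,\dd\mu|^2\le\mu(\Omega)\int|\Phi|^2\dd\mu$ we obtain
\begin{equation}\label{test}
\int_\Omega|\nabla(x+\Phi)|^2\ge2\mu(\Omega)+4\int x\cdot\Phi\,\dd\mu\,.
\end{equation}
Take $\Phi=\varphi x$ and extend the integration on the left to $S^2$. The integrand is $|\nabla\varphi|^2+2(1+\varphi)^2$, so
$$
4\Big(\int\varphi\,\dd\mu-\int\varphi\Big)\le\delta+\|\nabla\varphi\|^2+2\|\varphi\|^2\,.
$$
Optimizing over the real multiples of $\varphi$ we get \eqref{stab}.

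To prove \eqref{price} we define
$$
\Psi(x):=\frac1{2\pi}\int_\B\nabla_yG(x,y)\,\dd A(y)=\frac1{2\pi}\int_\B\frac{x-(x\cdot y)y}{|x-y|^2}\,\dd A(y)\,.
$$
This is the $H^1$ solution of $\Delta\Psi=\mathrm{div}(\chi_\B\nabla x)$, in other words,
\begin{equation}\label{weak}
\int\nabla\Psi\cdot\nabla\eta=\int_\B\nabla x\cdot\nabla\eta\qquad\text{for all }\eta\in H^1(S^2;\R^3)\,.
\end{equation}
Since $|x-y|^2=2(1-x\cdot y)$, its normal component is an affine function,
\begin{equation}\label{normal}
x\cdot\Psi(x)=\frac1{4\pi}\int_\B(1+x\cdot y)\,\dd A(y)\,.
\end{equation}
The differential equation gives $x\cdot\Delta\Psi=-2\chi_\B$. Applying $\Delta+2$ to \eqref{normal} we therefore find
$$
\nabla x\cdot\nabla\Psi=\chi_\B+\frac h{4\pi}\,.
$$
In particular, $|\nabla\Psi|^2\ge\frac12$ on $\B$. Moreover, \eqref{weak} yields $\int\nabla x\cdot\nabla\Psi=2h$ and $\|\nabla\Psi\|^2=\int_\B\nabla x\cdot\nabla\Psi$. Subtracting the integral over $\B$ from the one over $S^2$ we get
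$$
\int_\Omega|\nabla(x+2\Psi)|^2=8\pi+8h-2h-4\int_\B|\nabla\Psi|^2\le8\pi+4h\,.
$$
For $\Phi=2\Psi$ the right-hand side of \eqref{test} equals $2\mu(\Omega)(1+h/\pi)$, by \eqref{normal} and \eqref{balance}. Thus $(8\pi-\delta)(1+h/\pi)\le8\pi+4h$, which is \eqref{price}.
\end{proof}

Next we convert the Dirichlet condition into an inequality for a Birman--Schwinger matrix with the diagonal entries $\ln\frac1{r_i}-v$ and the off-diagonal entries given by $G$.

\begin{lemma}\label{l:BS}
Let the pair be admissible, with \eqref{balance} and with $\delta$ sufficiently small. Then there are positive weights $a_i$ and points $y_i\in\overline{B_i}$ such that
$$
\sum_ia_i^2\Big(\ln\frac1{r_i}-v\Big)+E(Y,a)\le\frac{k^2}4+Ck^2\sqrt\delta\,.
$$
\end{lemma}
\begin{proof}
Let $w\in H_0^1(\Omega)$ solve $-\Delta w=1$ in $\Omega$, and extend it by zero. Since $w>0$ in $\Omega$, on the whole sphere we have $-\Delta w=1-\nu$, where $\nu$ is a positive measure on $\overline\B$ of mass $4\pi$. Put
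$$
T:=\int w=\|\nabla w\|^2=\frac1{2\pi}\langle\nu,\nu\rangle\,.
$$
We have $w=\frac T{4\pi}-\frac1{2\pi}G\nu\le\frac T{4\pi}+1$, so $\|w^2\|_{H^1}\le C(1+T)^2$. Now \eqref{D}, \eqref{stab} and the Schwarz inequality give
$$
T\ge2\int w^2\dd\mu\ge\frac{T^2}{2\pi}-C\sqrt\delta\,(1+T)^2\,.
$$
For small $\delta$ this implies $T\le2\pi+C\sqrt\delta$. Write $\nu=\frac{4\pi}k\sum a_i\nu_i$ with probability measures $\nu_i$ on $\overline{B_i}$. Then
$$
\sum_{i,j}a_ia_j\langle\nu_i,\nu_j\rangle=\frac{k^2}{8\pi}\,T\le\frac{k^2}4+Ck^2\sqrt\delta\,.
$$
By \eqref{price}, $r_i^2\le C\delta$. Projection to the tangent plane maps $B_i$ into a disc of radius $r_i$ and distorts distances by a factor $1+\Oo(r_i^2)$. The logarithmic capacity of that disc is $r_i$, so $\langle\nu_i,\nu_i\rangle\ge\ln\frac1{r_i}-v-C\delta$. The off-diagonal sum is the expectation of $E(Y,a)$ when the $y_i$ are drawn independently from the $\nu_i$. It remains to pick a $Y$ for which $E(Y,a)$ does not exceed this expectation.
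\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:upper}:} We may assume that $\delta\le\e^{-2k/5}$, since otherwise there is nothing to prove. Define $s$ and $t_i$ by $h=\pi ks^2$ and $r_i=st_i$. Then $\sum t_i^2=k$, and \eqref{price} gives $\ln\frac1s\ge\frac k5$. With the weights of Lemma~\ref{l:BS} we put
$$
\eta_i:=\frac12\Big(a_i^2\ln\frac{a_i^2}{t_i^2}-a_i^2+t_i^2\Big)\ge\frac12(a_i-t_i)^2\,,
$$
where the inequality follows from $\ln z\ge1-1/z$. Then
$$
\sum_ia_i^2\ln\frac1{r_i}=(k+V(a))\ln\frac1s+\sum_i\eta_i+\frac12V(a)-\sum_ia_i^2\ln a_i\,.
$$
On $[0,k]$ Taylor's formula gives $z^2\ln z\le z-1+C(z-1)^2\ln k$, so the last sum is at most $CV(a)\ln k$. Inserting this into Lemma~\ref{l:BS} and subtracting \eqref{rstar} we obtain
\begin{equation}\label{key}
k\ln\frac{r_*}s+E(Y,a)-e_k+\frac k6V(a)+\sum_i\eta_i\le1\,.
\end{equation}
Theorem~\ref{th:weights} now implies $k\ln(r_*/s)\le C$. Hence $h\ge\pi kr_*^2(1-C/k)$, and the claim follows from \eqref{price}. \hfill$\Box$

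\section{Area optimization}\label{s:optim}

To make the answer explicit we need the expansion of the minimal logarithmic energy. B\'etermin and Sandier \cite{BS18} proved that there is a constant $C_{\log}$ such that
\begin{equation}\label{BS}
\E_k=vk^2-\tfrac12k\ln k+C_{\log}\,k+o(k)\,.
\end{equation}
They also showed that the value conjectured in \cite{BHS12},
\begin{equation}\label{BHS}
C_{\log}=2\ln2+\frac12\ln\frac23+3\ln\frac{\sqrt\pi}{\Gamma(1/3)}\,,
\end{equation}
is correct if and only if the triangular lattice minimizes the planar Coulomb renormalized energy. That minimality is proved in the 2026 preprints \cite{OAI1,OAI2}, the first of which derives it together with the universal optimality of the lattice. We use these preprints only for the last equality in the following theorem.

\begin{theorem}\label{th:main}
As $k\to\infty$,
$$
8\pi-A_k=4\pi k\,\exp\Big(-\frac k2+\frac2k\big(\E_k-vk^2\big)\Big)\,\big(1+\Oo(k^{-1})\big)\,.
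$$
Consequently,
$$
\lim_{k\to\infty}\e^{k/2}\,(8\pi-A_k)=4\pi\,\e^{2C_{\log}}=\frac{128\,\pi^4}{3\,\Gamma(1/3)^6}\approx11.24\,.
$$
\end{theorem}
\begin{proof}
By \eqref{rstar}, $r_*^2=\exp\big(-\frac k2+\frac2k(\E_k-vk^2)\big)$. The first claim thus follows from Theorems~\ref{th:lower} and \ref{th:upper}, and the second from \eqref{BS} and \eqref{BHS}.
\end{proof}

By a \emph{spectral doubling with $k$ necks} we mean a closed embedded minimal surface $\Sigma\subset S^3\subset\R^4$ with $\lambda_1=2$, invariant under the change of sign of the fourth coordinate, whose upper half is a sphere with $k$ holes. The boundary curves $\Gamma_1,\dots,\Gamma_k$ of the half lie in the equator $S^2$, which $\Sigma$ meets orthogonally. The definition of $A_k$ and the existence result of \cite{KKMS} give the following restatement.

\begin{corollary}
The largest area of a spectral doubling of genus $\gamma$ is
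$$
8\pi-\big(4\pi\,\e^{2C_{\log}}+o(1)\big)\,\e^{-(\gamma+1)/2}\,.
$$
\end{corollary}

Our last result locates the necks. It applies in particular to the maximizers.

\begin{theorem}\label{th:necks}
Fix $K\ge0$ and let $\Sigma$ be a spectral doubling with $k$ necks such that $8\pi-|\Sigma|\le(1+K/k)(8\pi-A_k)$. Then for large $k$ each $\Gamma_i$ has length at most $\e^{-ck}$, and any choice of points $p_i\in\Gamma_i$ satisfies
$$
\E(p_1,\dots,p_k)\le\E_k+C\,,\qquad|p_i-p_j|\ge ck^{-1/2}\quad(i\ne j)\,.
$$
Moreover, in the conformal model normalized by \eqref{balance} we have $\sum_i(r_i/r_*-1)^2\le C$. The constants depend only on $K$.
\end{theorem}
\begin{proof}
We begin with the conformal model, for which $\delta=8\pi-|\Sigma|$. By the assumption, Theorem~\ref{th:lower} and \eqref{price} we have $k\ln(r_*/s)\ge-C$, so that $s/r_*=1+\Oo(k^{-1})$. Comparing \eqref{key} with Theorem~\ref{th:weights} we get
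\begin{equation}\label{near}
V(a)\le\frac Ck\,,\qquad\sum_i\eta_i\le C\,,\qquad\mathcal F(Y,a)\le e_k+C\,.
\end{equation}
The first two bounds give $c\le t_i\le C$ and $\sum(t_i-1)^2\le C$, which proves the claim about the radii.

By \eqref{near} and Theorem~\ref{th:weights}, moving a single point $y_i$ cannot lower $\mathcal F$ by more than a constant. Hence Lemma~\ref{l:separation} applies to $(Y,a)$. It shows that the $y_i$ are $ck^{-1/2}$-separated and that $|E(Y,b)|\le C$ for $b:=a-1$. Theorem~\ref{th:weights} applied to the weights $a+b=1+2b$ gives $E(Y,a+b)\ge e_k-C$. The parallelogram identity then yields
$$
E(Y,1)=2E(Y,a)+2E(Y,b)-E(Y,a+b)\le e_k+C\,.
$$
In view of the separation, exponentially small displacements of the points change the energy by $o(1)$. It therefore suffices to show that the curves $\Gamma_i$ are exponentially short and, up to an orthogonal transformation, exponentially close to the centers $x_i$. Note also that by \eqref{smear} the measures $\frac{4\pi}k\sum\delta_{x_i}$ converge weakly to $\dd A$.

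Let $(F,f):\overline\Omega\to S^3\subset\R^3\times\R$ be the conformal parametrization of the upper half of $\Sigma$. Each component $u$ of $F$ satisfies $|u|\le1$ and
\begin{equation}\label{eigen}
\int_\Omega\nabla u\cdot\nabla\eta=2\int u\eta\,\dd\mu\qquad\text{for all }\eta\in H^1(\Omega)\,.
\end{equation}
We extend $u$ harmonically into the holes. The caps $B_i^*$ are disjoint, so by Lemma~\ref{l:annulus} the extension is bounded in $H^1(S^2)$. Write it as $\phi+\psi$, where $\phi$ is linear and $\psi$ is orthogonal to the linear functions. Then $\psi$ is bounded in $H^1\cap L^\infty$. Taking $\eta=1$ in \eqref{eigen} and using \eqref{stab} we find $\int\psi=\Oo(\sqrt\delta)$. Next we take $\eta=\psi$. Since $\int_\Omega\nabla\phi\cdot\nabla\psi=-\int_\B\nabla\phi\cdot\nabla\psi=\Oo(\sqrt\delta)$, we obtain
$$
\int_\Omega|\nabla\psi|^2=2\|\psi\|^2+\Oo(\sqrt\delta)\le\frac13\|\nabla\psi\|^2+\Oo(\sqrt\delta)\,.
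$$
On the other hand, $\psi$ differs from the harmonic extension of $\psi|_\Omega$ by $\Oo(\sqrt\delta)$ in $H^1$. By Lemma~\ref{l:annulus} the left-hand side is therefore at least $\frac25\|\nabla\psi\|^2-\Oo(\sqrt\delta)$. We conclude that $\|\psi\|_{H^1}^2\le C\sqrt\delta$.

The mean of $\psi^2$ over $\partial B_i$ is at most $C\ln\frac1{r_i}\,\|\psi\|_{H^1}^2$, and $\ln\frac1{r_i}\le Ck$. Put $\varepsilon:=\sqrt k\,\delta^{1/4}$. We have thus found a bounded matrix $P$ such that $F-Px$ is $\Oo(\varepsilon)$ in $H^1(S^2)$ and in the quadratic mean over each $\partial B_i$. In particular, $\Gamma_i$ contains a point within $C\varepsilon$ of $Px_i$, and so $|Px_i|^2=1+\Oo(\varepsilon)$. The polynomial $|Px|^2-1$ belongs to a fixed finite-dimensional space and the $x_i$ are equidistributed. Hence it is $\Oo(\varepsilon)$ on all of $S^2$, which means that $P$ is within $C\varepsilon$ of an orthogonal matrix.

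Finally, $f^2=1-|F|^2$ on $\Omega$, so \eqref{stab} gives $\int f^2\dd\mu=\Oo(\varepsilon)$. On $\Sigma$ we have $-\Delta f=2f$, and the inward conormal derivative of $f$ along the curves $\Gamma_i$ equals one. Therefore
$$
\sum_i|\Gamma_i|=2\int f\,\dd\mu=\Oo(\sqrt\varepsilon)\,.
$$
As $\varepsilon$ is exponentially small, the proof is complete.
\end{proof}

\begin{remarks}
{\rm (a) Smale's seventh problem \cite{Sm98} asks for an efficient construction of points whose logarithmic energy exceeds $\E_k$ by $\Oo(\ln k)$. By Theorem~\ref{th:necks} the necks of the maximal doublings meet this accuracy with room to spare. We do not claim that this leads to an algorithm.\\
(b) The inequality \eqref{price} is not asymptotic and does not use the shape of the holes. The construction of Sec.~\ref{s:existence} shows that the constant $4$ in it cannot be increased.\\
(c) For $k=2,3,4,6,12$ the Fekete points are the sharp configurations of \cite{CK07} which appear in \cite{EK19}. Our results concern large $k$, and they do not decide whether the maximal doublings with these numbers of necks have the corresponding symmetries.}
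\end{remarks}

\end{document}
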